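\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
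\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\allowdisplaybreaks[2]
\title[One realization at one frequency]{Inverse source and medium problem for the stochastic fractional Helmholtz equation from one realization at one frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R30, 35R11, 35R60, 60G30, 62G20}
\keywords{fractional Helmholtz equation, passive imaging, white noise, single realization, single frequency, minimax rate}

\begin{document}
\begin{abstract}
We study the simultaneous recovery of a random source and of the surrounding medium for the fractional Helmholtz equation of order $2\sigma$ in three dimensions.
The source is Gaussian white noise of unknown strength.
The data are one realization of the field, at one frequency, on an arbitrarily small exterior open set.
We prove that these data almost surely determine the source strength for every $0<\sigma<1$.
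For real white noise they also determine a lossless medium.
For circular complex white noise, they determine the refractive part of the medium if and only if $\sigma\le3/4$, and the absorption if and only if $\sigma\le3/8$.
We also find the minimax rates under measurement noise of level $\eps$.
For coefficients of smoothness $s$, the rate for the strength is $|\log\eps|^{-3s/(2s+3)}$.
For a lossless medium and circular noise, it is $|\log\eps|^{-(3-4\sigma)s/(2s+3)}$ if $\sigma<3/4$ and $(\log|\log\eps|)^{-s/(2s+3)}$ if $\sigma=3/4$.
The proofs rest on a continuation estimate with exponential cost in the spatial frequency and on a high-frequency analysis of the effective source.
\end{abstract}
\maketitle

\section{Introduction}

Fractional Helmholtz equations model time-harmonic waves with a nonlocal dispersion law, for instance stationary states in fractional quantum mechanics \cite{Laskin}.
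In passive imaging the waves are excited by noise that the observer does not control, and both the source and the medium have to be inferred from the recorded field.
The available frequency-domain theory removes the randomness by averaging, either over infinitely many realizations or over infinitely many frequencies.
Here we ask what can be recovered without either kind of averaging.

Let $0<\sigma<1$ and $k>0$ be fixed, and let $u$ be the outgoing solution of
\begin{equation}\label{eq:model}
 \bigl((-\Delta)^\sigma-k^{2\sigma}r(x)+q(x)\bigr)u=\sqrt{\mu(x)}\,\dot W\quad\text{in }\R^3.
\end{equation}
At a fixed frequency the refractive coefficient $r$ and the potential $q$ act only through
\[
 V=q+k^{2\sigma}(1-r).
\]
The real part of $V$ describes refraction, and $-\Im V\ge0$ describes absorption.
We treat two kinds of Gaussian white noise.
The first is \emph{real} noise, as in \cite{BCL,QXZ}.
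The second is \emph{circular} noise $\dot W=(\dot W_1+i\dot W_2)/\sqrt2$, where $\dot W_1,\dot W_2$ are independent real white noises.
It is the natural model for a Fourier component of a source that is stationary in time.

Let $K\subset\R^3$ be a compact set with nonempty interior.
Let $O$ be a nonempty bounded open set whose closure lies in the unbounded component of $\R^3\setminus K$.
Denote by $R$ the outgoing resolvent of $(-\Delta)^\sigma-k^{2\sigma}$, compressed to $L^2(K)$.
We call $(\mu,V)$ \emph{admissible} if both functions are continuous on $\R^3$ and supported in $K$, and
\[
 \mu\ge0,\qquad \mu\not\equiv0,\qquad \Im V\le0,\qquad I+VR\ \text{ is invertible on }L^2(K).
\]
The last condition expresses the well-posedness of the direct problem.
For smooth real $r>0$ and $q$, it holds for all $k$ outside a discrete set \cite[Lemma~2.2]{QXZ}.

Both $\mu$ and $V$ are unknown, and the data consist of the single function $u|_O$.
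We say that a function depending on $(\mu,V)$ is \emph{determined by one realization} if there is a Borel map $\Phi:L^2(O)\times\R^3\to\C$, independent of $(\mu,V)$, with the following property: for each admissible pair under consideration, $\Phi(u|_O,\cdot)$ almost surely equals that function.

\begin{theorem}\label{thm:exact}
For either kind of noise, the following are determined by one realization:
\begin{enumerate}
\item[(a)] the strength $\mu$, and the restriction of $V$ to $\R^3\setminus\supp\mu$, for every $0<\sigma<1$;
\item[(b)] the function $\Re V$, if $\sigma\le3/4$;
\item[(c)] the function $V$, if $\sigma\le3/8$ and $\mu,V$ are assumed to be Lipschitz.
\end{enumerate}
For real noise one also has:
\begin{enumerate}
\item[(d)] if $V$ is assumed to be real, it is determined by one realization for every $0<\sigma<1$.
\end{enumerate}
\end{theorem}

For circular noise both thresholds are exact.

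\begin{theorem}\label{thm:sharp}
Let the noise be circular.
Let $(\mu,V)$ and $(\mu,V')$ be admissible Lipschitz pairs with $V\ne V'$ and $\supp(V-V')\subset\{\mu>0\}$.
The two laws of $u|_O$ are mutually absolutely continuous if
\[
 \sigma>3/4,\qquad\text{or}\qquad \sigma>3/8\ \text{ and }\ \Re V=\Re V'.
\]
In all other cases they are mutually singular.
\end{theorem}

Admissibility is preserved by small perturbations of $V$ that respect the sign of $\Im V$, and finite products of equivalent measures are equivalent.
Thus, above the thresholds, no finite number of independent realizations determines the corresponding part of the medium inside the source.

We next allow measurement errors.
Suppose that one observes
\begin{equation}\label{eq:data}
 Y=u|_O+\eps\eta,
\end{equation}
where $\eta$ is a circular white noise on $O$, independent of $\dot W$.
Fix $s>0$ and nonempty open sets $Q\Subset Q'\Subset\inte K$.
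With $C^s$ denoting the H\"older class, our a priori class is
\[
 \cA=\bigl\{(\mu,V)\text{ admissible}:\ V\text{ real},\ \ \norm\mu_{C^s},\norm V_{C^s},\norm{(I+VR)^{-1}}\le E,\ \ \mu\ge1/E\text{ on }Q'\bigr\}.
\]
We take $E\ge2$ so large that some nonnegative $\mu_0\in C_c^\infty(\inte K)$, equal to one on $Q'$, satisfies $\norm{\mu_0}_{C^s}\le E/2$.
The minimax risk for the strength is
\[
 \mathfrak r_\mu(\eps)=\inf_{\mu_\eps}\sup_{(\mu,V)\in\cA}\bigl(\E\norm{\mu_\eps-\mu}_{L^2(Q)}^2\bigr)^{1/2},
\]
where the infimum is over all measurable functions of $Y$.
The risk $\mathfrak r_V(\eps)$ is defined in the same way.

\begin{theorem}\label{thm:rates}
Let $N=\log(1/\eps)$.
As $\eps\to0$, for either kind of noise and every $0<\sigma<1$,
\begin{equation}\label{eq:rate-mu}
 \mathfrak r_\mu(\eps)\asymp N^{-3s/(2s+3)}.
\end{equation}
For circular noise,
\begin{equation}\label{eq:rate-V}
 \mathfrak r_V(\eps)\asymp
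 \begin{cases}
 N^{-(3-4\sigma)s/(2s+3)},&\sigma<3/4,\\
 (\log N)^{-s/(2s+3)},&\sigma=3/4,\\
 1,&\sigma>3/4.
 \end{cases}
\end{equation}
Both upper bounds hold for either kind of noise, and they persist if an arbitrary further error of $L^2(O)$ norm at most $\eps$ is added to $Y$.
\end{theorem}

The use of unique continuation in nonlocal inverse problems goes back to \cite{GSU}.
Logarithmic stability was obtained in \cite{RS} through the Caffarelli--Silvestre extension \cite{CS}.
One active measurement determines a potential \cite{GRSU}, by continuing the solution into the domain and dividing by it.
We use this device on $\R^3\setminus\supp\mu$ and in Theorem~\ref{thm:exact}(d).
A deterministic source and a potential were recovered together in \cite{CL,LinLiu}, with the help of active measurements.

Results on random sources fall into two groups.
The first uses moments of the field, and hence infinitely many realizations.
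It includes source recovery in a known medium \cite{BCL,HRS,MH}, and medium recovery under structural assumptions on the sources \cite{AHN,MuH}.
The second group, starting from the work on random potentials in \cite{LPS}, uses one realization at an unbounded set of frequencies; see \cite{LLM} and, for the fractional equation, \cite{LiLi}.
The starting point of this paper is the work of Qiu, Xu and Zhao \cite{QXZ}.
For real noise and a known smooth medium, they proved that the correlation $\E[u(x)u(z)]$ on $O\times O$ at one frequency determines $\mu$, with logarithmic stability and a non-explicit exponent.
Theorem~\ref{thm:exact}(a) and (d) replace the correlation by a single sample and recover the medium as well.
To our knowledge, no earlier result recovers a source strength or a medium from one exterior realization at one frequency.
For the classical Laplacian this is impossible; see Remark~\ref{rem:local}.

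Thresholds of the kind in Theorem~\ref{thm:sharp} are familiar for directly observed Gaussian fields.
For stationary fields in $\R^d$, a term of the spectral density can be identified from one sample precisely when its relative order is at most $d/2$; see \cite{Zhang,Anderes} and the general result in \cite{Cas}.
Related results for elliptic and parabolic stochastic equations are in \cite{BK,ATW}.
We borrow from \cite{Anderes} the idea of combining quadratic variations so that the leading terms cancel.

In the present problem the field is not stationary, the unknowns are functions, and only an analytic function far from the source is observed.
Our proofs have three ingredients.
First, we show that the data give stable access to the effective source $H=\sqrt\mu\,\dot W-Vu$ at all spatial frequencies up to a constant multiple of $\log(1/\eps)$.
Second, we read $\mu$, $\Re V$ and $(\Im V)^2$ from the terms of relative order $0$, $2\sigma$ and $4\sigma$ in the covariance of $H$.
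Third, to reach the optimal rates we locally fit the polynomial $w$ for which $H+wu$ is closest to being white.
This removes the multiple scattering bias to all orders at once.

Section~\ref{dp} constructs the field and analyzes its covariance.
The three theorems are proved in Section~\ref{ip}, and Section~\ref{sec:conclusion} contains concluding remarks.
Standard facts on continuation and on Gaussian measures are gathered in the appendix.

\section{Direct problem}\label{dp}

We write $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ and $P_0=(-\Delta)^\sigma-k^{2\sigma}$.
The ball of center $x$ and radius $\rho$ is $B_\rho(x)$, and $B_\rho=B_\rho(0)$.
Constants may depend on $\sigma,k,K,O$.
In the proof of Theorem~\ref{thm:rates} they may also depend on $s,E,Q,Q'$, but not on $\eps$ or on the pair in $\cA$.

\subsection{The Green kernel and the outgoing solution}

The outgoing fundamental solution of $P_0$ is, by \cite[Lemma~2.1]{QXZ},
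\begin{equation}\label{eq:G}
 G(x)=\frac{k^{2-2\sigma}}{4\pi\sigma}\frac{e^{ik|x|}}{|x|}
 +\frac1{4\pi^2|x|}\int_0^\infty\varrho(t)e^{-|x|\sqrt t}\,dt,\qquad
 \varrho(t)=\frac{t^\sigma\sin\pi\sigma}{t^{2\sigma}-2k^{2\sigma}t^\sigma\cos\pi\sigma+k^{4\sigma}}.
\end{equation}
Thus $Rf=(G*f)|_K$.
The function $G$ is locally integrable, and all its derivatives are bounded on $|x|\ge1$.
Replacing $|x|$ by $(z\cdot z)^{1/2}$ extends it holomorphically to $\{z\in\C^3:|\Im z|<|\Re z|\}$.

For $j\sigma<1$, the Riesz kernel with Fourier transform $|\xi|^{-2j\sigma}$ is
\[
 g_j(x)=\frac{\sin j\pi\sigma}{4\pi^2|x|}\int_0^\infty t^{-j\sigma}e^{-|x|\sqrt t}\,dt=c_j|x|^{2j\sigma-3},\qquad c_j>0.
\]
We use $g_2=g_1*g_1$ only when $\sigma\le3/8$.
In formulas for kernels, $g_j$ stands for $g_j(x-y)$.

For $a>0$, the symbol $\cO_a$ denotes a function on $K\times K$ bounded by $C|x-y|^{a-3}$.
Such a kernel defines a bounded operator on $L^2(K)$, which is Hilbert--Schmidt if $a>3/2$.
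The composition of $\cO_a$ and $\cO_b$ is $\cO_c$ whenever $0<c\le a+b$ and $c<3$.

\begin{lemma}\label{lem:kernel}
Let $(\mu,V)$ be admissible and $2\sigma<\beta<\min\{4\sigma,2\}$.
The operators $R_V=R(I+VR)^{-1}$ and $R_V\mu R_V^*$ have kernels $G_V$ and $\cC$ satisfying
\begin{equation}\label{eq:first}
 G_V=g_1+\cO_\beta,\qquad \cC=\cO_\beta,
\end{equation}
with constants controlled by $\norm\mu_\infty$, $\norm V_\infty$ and $\norm{(I+VR)^{-1}}$.
If $\sigma\le3/8$ and $\mu,V$ are Lipschitz, then, with $\beta'=9\sigma/2$,
\begin{equation}\label{eq:second}
 G_V=g_1+\bigl(k^{2\sigma}-V(x)\bigr)g_2+\cO_{\beta'},\qquad \cC=\mu(x)g_2+\cO_{\beta'}.
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
 |\varrho(t)-t^{-\sigma}\sin\pi\sigma|\le C\min\{t^{-\sigma},t^{-2\sigma}\}\le Ct^{-\beta/2}.
\]
Since $\beta<2$, formula \eqref{eq:G} gives $G(x-y)=g_1+\cO_\beta$.
Iterating $R_V=R-RVR_V$ and using $RVR_V=R_VVR$, we obtain
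\[
 R_V=\sum_{j=0}^{2n-1}(-RV)^jR+(RV)^nR_V(VR)^n.
\]
The terms with $j\ge1$ are $\cO_\beta$.
If $2n\sigma>3/2$, the rows of $(RV)^n$ and the columns of $(VR)^n$ are bounded in $L^2(K)$, so the last term has a bounded kernel.
This proves the first relation in \eqref{eq:first}, and the second follows by composition.

Now let $\sigma\le3/8$, so that $\beta'<2$.
From
\[
 |\varrho(t)-t^{-\sigma}\sin\pi\sigma-k^{2\sigma}t^{-2\sigma}\sin2\pi\sigma|\le C\min\{t^{-2\sigma},t^{-3\sigma}\}\le Ct^{-\beta'/2}
\]
we get $G(x-y)=g_1+k^{2\sigma}g_2+\cO_{\beta'}$.
By \eqref{eq:first} with $\beta=3\sigma$, the kernels of $RVR_V$ and $R_V\mu R_V^*$ agree modulo $\cO_{\beta'}$ with
\[
 \int_{\R^3}g_1(x-z)f(z)g_1(z-y)\,dz,
\]
for $f=V$ and $f=\mu$, respectively.
Since $|f(z)-f(x)|\le C|z-x|^{\sigma/2}$ on $\R^3$, this integral is $f(x)g_2+\cO_{\beta'}$.
Together with $R_V=R-RVR_V$, this gives \eqref{eq:second}.
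\end{proof}

Let $X$ be the space of distributions in $H^{-2}(\R^3)$ that are supported in $K$.
Write $\dot W=\sum_j\zeta_je_j$, where $\{e_j\}$ is a real orthonormal basis of $L^2(K)$ and the $\zeta_j$ are independent standard Gaussian variables, real or circular.
By Parseval's identity,
\[
 \sum_j\norm{e_j}_X^2=\frac{|K|}{(2\pi)^3}\int_{\R^3}(1+|\xi|^2)^{-2}\,d\xi<\infty.
\]
Hence, for every bounded operator $T$ on $L^2(K)$, the series $T\dot W=\sum_j\zeta_jTe_j$ converges in $X$ almost surely and in every moment, and $\E\norm{T\dot W}_X^4\le C\norm T^4$.
We define the effective source and the field by
\begin{equation}\label{eq:H}
 H=(I+VR)^{-1}\sqrt\mu\,\dot W=(I-VR_V)\sqrt\mu\,\dot W,\qquad u=G*H.
\end{equation}
For $w\in L^\infty(K)$ we set $wu=wR_V\sqrt\mu\,\dot W$.
This is the usual product when $w$ is smooth on $\R^3$ and supported in $K$.
Then $P_0u=H$ and $H+Vu=\sqrt\mu\,\dot W$, so $u$ is an outgoing solution of \eqref{eq:model}.
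For real noise and smooth real $V$ it is the solution constructed in \cite[Theorem~2.3]{QXZ}.

The residual of a trial potential $w$ is
\[
 H+wu=(I+dR_V)\sqrt\mu\,\dot W,\qquad d=w-V.
\]
Its covariance operator is the sum of multiplication by $\mu$ and the integral operator with kernel
\begin{equation}\label{eq:m}
 m_w(x,y)=d(x)G_V(x,y)\mu(y)+\mu(x)\overline{d(y)G_V(y,x)}+d(x)\cC(x,y)\overline{d(y)}.
\end{equation}

\subsection{Quadratic functionals of the field}

For a real radial function $\kappa$ with $\widehat\kappa\in C_c^\infty(\R^3)$, and for $f_1,f_2\in X$, put
\[
 \cQ_\kappa(f_1,f_2)=(2\pi)^{-3}\int_{\R^3}\widehat\kappa\,\widehat f_1\,\overline{\widehat f_2}\,d\xi .
\]

\begin{lemma}\label{lem:quadratic}
Let $\psi_1,\psi_2\in C_c^\infty(\inte K;\R)$, and let $T_1,T_2$ be bounded on $L^2(K)$.
For either kind of noise,
\begin{equation}\label{eq:var}
 \operatorname{Var}\cQ_\kappa(\psi_1T_1\dot W,\psi_2T_2\dot W)
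 \le2\norm{T_1}^2\norm{T_2}^2\norm{\psi_1}_{L^2}^2\norm{\psi_2}_\infty^2\norm\kappa_{L^2}^2.
\end{equation}
Moreover, for $w\in L^\infty(K)$,
\begin{equation}\label{eq:mean}
\begin{split}
 \E\,\cQ_\kappa\bigl(\psi_1(H+wu),\psi_2(H+wu)\bigr)
 ={}&\kappa(0)\int\psi_1\psi_2\mu\,dx\\
 &+\iint\kappa(x-y)\psi_1(x)\psi_2(y)m_w(x,y)\,dx\,dy.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be the operator with the smooth, compactly supported kernel $\psi_2(y)\kappa(y-x)\psi_1(x)$.
It is of trace class, and $\norm B_\HS\le\norm{\psi_1}_{L^2}\norm{\psi_2}_\infty\norm\kappa_{L^2}$.
The random variable in \eqref{eq:var} equals $\sum_{i,j}\zeta_i\overline{\zeta_j}\langle T_2^*BT_1e_i,e_j\rangle$.
By Wick's formula, its mean is $\tr(BT_1T_2^*)$ and its variance is at most $2\norm{T_2^*BT_1}_\HS^2$.
This proves \eqref{eq:var}, and \eqref{eq:mean} follows from \eqref{eq:m}.
\end{proof}

We now construct filters that isolate the successive singularities of the covariance.
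The functions $|\xi|^{-2j\sigma}$, $j=0,1,2$, are linearly independent on $\{1/2<|\xi|<1\}$.
We can therefore choose real radial functions $\kappa_0,\kappa_1,\kappa_2$ with
\[
 \widehat\kappa_\ell\in C_c^\infty(\{1/2<|\xi|<1\}),\qquad
 (2\pi)^{-3}\int\widehat\kappa_\ell(\xi)|\xi|^{-2j\sigma}\,d\xi=\delta_{j\ell}\quad(j,\ell=0,1,2).
\]
A \emph{set of scales} is a finite set of numbers $\lambda\ge1$ whose ratios are powers of $2$.
Its minimum is denoted by $\lambda_*$.
To such a set we associate
\begin{equation}\label{eq:filter}
 I_\ell=\sum_\lambda\lambda^{3-4\ell\sigma},\qquad
 \cK_\ell(z)=\frac1{I_\ell}\sum_\lambda\lambda^{3-2\ell\sigma}\kappa_\ell(\lambda z).
\end{equation}
The summands of $\cK_\ell$ have disjoint Fourier supports.
By scaling,
\begin{equation}\label{eq:filter1}
 \cK_\ell(0)=\delta_{0\ell},\qquad \int\cK_\ell\,g_j\,dz=\delta_{j\ell}\quad(j\ge1),\qquad
 \norm{\cK_\ell}_{L^2}^2=\frac{\norm{\kappa_\ell}_{L^2}^2}{I_\ell},
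\end{equation}
and
\begin{equation}\label{eq:filter2}
 \int|\cK_\ell(z)|\,|z|^{a-3}\,dz\le C_a\lambda_*^{2\ell\sigma-a}\qquad(a>0,\ a\ge2\ell\sigma).
\end{equation}
The sum $I_\ell$ can be made arbitrarily large exactly when $4\ell\sigma\le3$.
This is the origin of the thresholds $3/4$ and $3/8$.

\section{Inverse random source and medium problem}\label{ip}

Define the observation operator
\[
 A:X\to L^2(O),\qquad Af=(G*f)|_O.
\]
It does not depend on the unknown coefficients, and $u|_O=AH$.

\subsection{Quantitative continuation}

The next estimate is of H\"older type at each spatial frequency.
The linear dependence of the exponent on $|\xi|$ is what leads to the optimal rates.

\begin{proposition}\label{prop:obs}
There are $C>0$ and $\alpha\in(0,1)$ such that
\begin{equation}\label{eq:obs}
 |\widehat f(\xi)|\le Ce^{C|\xi|}\norm{Af}_{L^2(O)}^\alpha\norm f_X^{1-\alpha},\qquad f\in X,\quad\xi\in\R^3.
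\end{equation}
In particular, $A$ is injective.
\end{proposition}

\begin{proof}
Choose a ball $B^\circ\Subset O$ and a radius $L$ with $K\subset B_{L/2}$.
Choose a compact connected set $\Gamma_0\subset\R^3\setminus K$ containing $B^\circ$ and the shell $\{L\le|x|\le6L\}$.
By mollification and homogeneity, it suffices to consider smooth $f$ supported in a fixed small neighborhood of $K$, with $\norm f_{H^{-2}}=1$.
We put $\delta=\norm{G*f}_{L^2(B^\circ)}\le C$ and prove that $|\widehat f(\xi)|\le Ce^{C|\xi|}\delta^\alpha$.
The exponent $\alpha>0$ may decrease from line to line.

\emph{Step 1: removing a shell.}
The function $G*f$ is holomorphic and bounded by $C$ in a fixed complex neighborhood of $\Gamma_0$.
By Lemma~\ref{lem:analytic} and Cauchy's estimates, its $C^2$ norm on the shell is at most $C\delta^\alpha$.
Take $\theta\in C_c^\infty(\{L<|x|<6L\})$ equal to one on $\{2L\le|x|\le5L\}$, and put $v=(1-\theta)(G*f)$.
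Since $P_0$ maps $C^2$ functions with bounded derivatives to bounded functions,
\begin{equation}\label{eq:P0v}
 \norm{P_0v-f}_{L^\infty(\R^3)}\le C\delta^\alpha.
\end{equation}
The function $v$ is smooth with bounded derivatives, and it vanishes on $\{2L\le|x|\le5L\}$.
Its part in $|x|\le2L$ has $H^{-2}$ norm at most $C$, and its part in $|x|\ge5L$ is bounded by $C$.

\emph{Step 2: smallness on a surface enclosing the source.}
Define
\[
 F(x,\tau)=\int_{\R^3}\frac{v(y)\,dy}{\bigl((x-y)\cdot(x-y)+\tau\bigr)^{3/2+\sigma}}
\]
near the compact connected set
\[
 \Gamma=\{(x,\tau):|x|\le4L,\ 0\le\tau\le4,\ \text{and }|x|\ge3L\text{ or }\tau\ge1\}.
\]
Let $(x,\tau)$ lie in a small complex neighborhood of $\Gamma$, and let $|y|\le5L/2$ or $|y|\ge5L$.
Then the real part of $(x-y)\cdot(x-y)+\tau$ is at least $c(1+|y|^2)$.
Hence $F$ is holomorphic and bounded by $C$ in that neighborhood.
Differentiating the kernel gives
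\begin{equation}\label{eq:F}
 \Delta_xF+4\tau\partial_\tau^2F+4(1+\sigma)\partial_\tau F=0.
\end{equation}

Fix $x_1$ with $|x_1|=7L/2$.
Near $x_1$ both $v$ and $f$ vanish, and the singular integral formula shows that $P_0v$ is a nonzero constant multiple of $F(\cdot,0)$.
By \eqref{eq:P0v} and Lemma~\ref{lem:analytic}, $|F(\cdot,0)|\le C\delta^\alpha$ on a complex polydisc of some fixed radius $2\rho$ about $x_1$.
Write $F=\sum_jF_j(x)\tau^j$ near $(x_1,0)$.
Equation \eqref{eq:F} gives
\[
 F_j=\frac{(-\Delta)^jF_0}{4^jj!\,(1+\sigma)_j},
\]
where $(a)_j=a(a+1)\cdots(a+j-1)$.
On the polydisc of radius $\rho$, Cauchy's estimates give $|\Delta^jF_0|\le C3^j(2j)!\rho^{-2j}\delta^\alpha$.
Since $(2j)!\le4^j(j!)^2$, it follows that $|F_j|\le C(3/\rho^2)^j\delta^\alpha$.
Thus $|F|\le C\delta^\alpha$ in a fixed neighborhood of $(x_1,0)$.
Applying Lemma~\ref{lem:analytic} in four variables, we conclude that
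\begin{equation}\label{eq:Fsmall}
 |F|\le C\delta^\alpha\quad\text{on }\Gamma.
\end{equation}

\emph{Step 3: Green's identity.}
For a suitable constant $c_\sigma$, the function $Z(x,t)=c_\sigma t^{2\sigma}F(x,t^2)$, $t>0$, is the Caffarelli--Silvestre extension of $v$ \cite{CS}.
It satisfies $\operatorname{div}(t^{1-2\sigma}\nabla Z)=0$, and, locally uniformly as $t\to0$,
\[
 Z\to v,\qquad t^{1-2\sigma}\partial_tZ\to-a_\sigma(-\Delta)^\sigma v,
\]
with $a_\sigma>0$.
Put
\[
 \varphi(t)=\sum_{j\ge0}\frac{(t|\xi|/2)^{2j}}{j!\,(1-\sigma)_j}
 -\frac{a_\sigma k^{2\sigma}}{2\sigma}\,t^{2\sigma}\sum_{j\ge0}\frac{(t|\xi|/2)^{2j}}{j!\,(1+\sigma)_j}.
\]
Termwise differentiation shows that
\[
 (t^{1-2\sigma}\varphi')'=|\xi|^2t^{1-2\sigma}\varphi,\qquad\varphi(0)=1,\qquad
 \lim_{t\to0}t^{1-2\sigma}\varphi'(t)=-a_\sigma k^{2\sigma}.
\]
Also, $\varphi$ on $[0,2]$ and $\varphi'$ on $[1,2]$ are bounded by $Ce^{C|\xi|}$.

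Let $\chi_1\in C_c^\infty(B_{4L})$ equal one on $B_{3L}$, and let $\chi_2\in C_c^\infty((-2,2))$ equal one on $[-1,1]$.
Set $\Psi=\chi_1(x)\chi_2(t)e^{-ix\cdot\xi}\varphi(t)$.
The function $\operatorname{div}(t^{1-2\sigma}\nabla\Psi)$ vanishes unless $(x,t^2)\in\Gamma$, and it is bounded by $Ct^{1-2\sigma}e^{C|\xi|}$.
Green's identity on $\{t>t_0\}$ gives, as $t_0\to0$,
\begin{align*}
 \int_{t>0}Z\operatorname{div}(t^{1-2\sigma}\nabla\Psi)\,dx\,dt
 &=\lim_{t\to0}\int_{\R^3}t^{1-2\sigma}(\Psi\partial_tZ-Z\partial_t\Psi)\,dx\\
 &=-a_\sigma\int_{\R^3}\chi_1e^{-ix\cdot\xi}P_0v\,dx.
\end{align*}
The left side is at most $Ce^{C|\xi|}\delta^\alpha$ in modulus, by \eqref{eq:Fsmall}.
The right side is $-a_\sigma\widehat f(\xi)+O(\delta^\alpha)$, by \eqref{eq:P0v}.
\end{proof}

\subsection{Recovery from exact data}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Since $A$ is injective, the spectral theorem gives
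\[
 H=\lim_{\eps\to0}(A^*A+\eps^2)^{-1}A^*(u|_O)\quad\text{in }X.
\]
Thus $H$, and with it $u=G*H$ on all of $\R^3$, is a Borel function of the data.
The formulas below involve only countable limiting operations on $H$ and $u$, so they define Borel maps.

\emph{Step 1: the source region.}
Put
\[
 a_0=\mu,\qquad a_1=-2\mu\Re V,\qquad
 a_2=\mu\bigl(3(\Re V)^2-(\Im V)^2-2k^{2\sigma}\Re V\bigr).
\]
Let $\ell\in\{0,1,2\}$ satisfy $4\ell\sigma\le3$.
When $\ell=2$, assume that $\mu,V$ are Lipschitz.
Let $\cK_{\ell,n}$ be the filter \eqref{eq:filter} with the scales $2^j$, $n\le j<n+n^2$.
We claim that, for $\phi\in C_c^\infty(\inte K;\R)$,
\begin{equation}\label{eq:formula}
 S_n:=\cQ_{\cK_{\ell,n}}(\phi H,\phi H)\longrightarrow\int\phi^2a_\ell\,dx\quad\text{almost surely}.
\end{equation}
Here $I_\ell\ge n^2$, so \eqref{eq:var} and \eqref{eq:filter1} give $\operatorname{Var}S_n\le Cn^{-2}$.
These variances are summable, and hence $S_n-\E S_n\to0$ almost surely.
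It remains to find the limit of $\E S_n$ from \eqref{eq:mean} with $w=0$.

For $\ell=0$ we have $m_0=\cO_{2\sigma}$, so \eqref{eq:filter2} gives $\E S_n=\int\phi^2\mu+O(2^{-2n\sigma})$.

For $\ell=1$, we use \eqref{eq:first}, \eqref{eq:m} and uniform continuity.
For each $\delta>0$, and for $x\in K$ and $y\in\R^3$,
\[
 \bigl|\phi(x)\phi(y)m_0(x,y)-\phi(x)^2a_1(x)g_1\bigr|\le(\delta+C_\delta|x-y|)\,g_1.
\]
By \eqref{eq:filter1} and \eqref{eq:filter2}, it follows that $|\E S_n-\int\phi^2a_1|\le C\delta+C_\delta2^{-n}$.

For $\ell=2$, we insert \eqref{eq:second} into \eqref{eq:m}.
Since $0<\beta'-2\sigma\le1$, evaluating the Lipschitz coefficients at $x$ instead of $y$ causes an error $O(|x-y|^{\beta'-3})$.
The coefficient of $g_1$ is then $a_1$, and that of $g_2$ is
\[
 \mu\bigl(-2\Re\bigl(V(k^{2\sigma}-V)\bigr)+|V|^2\bigr)=a_2.
\]
Hence, for $x\in K$ and $y\in\R^3$,
\[
 \phi(x)\phi(y)m_0(x,y)=\phi(x)^2\bigl(a_1(x)g_1+a_2(x)g_2\bigr)+O(|x-y|^{\beta'-3}).
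\]
By \eqref{eq:filter1} and \eqref{eq:filter2}, $\E S_n=\int\phi^2a_2+O(2^{-n\sigma/2})$.
This proves \eqref{eq:formula}.

The functions $a_\ell$ are continuous and vanish outside $\inte K$.
Letting $\phi^2$ run through countably many approximate identities centered at rational points, we recover them on one event of probability one.
We thus obtain $\mu$ for every $\sigma$.
On $\{\mu>0\}$ we obtain $\Re V$ when $\sigma\le3/4$.
In the situation of (c) we also obtain $(\Im V)^2$ there, and hence $\Im V\le0$.

\emph{Step 2: outside the source.}
The potential vanishes outside $\inte K$.
Let $B\Subset\inte K\setminus\supp\mu$ be a rational ball.
The operator $\mathbf 1_BR_V\sqrt\mu$ has a bounded kernel, so it is Hilbert--Schmidt.
Almost surely, for all such balls, $u\in L^2(B)$ and $H=-Vu$ on $B$.

If $u$ vanished on a nonempty open subset of $B$, so would $H$, and Lemma~\ref{lem:ucp} would give $H=0$.
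This is excluded by \eqref{eq:formula} with $\ell=0$, because $\mu\not\equiv0$.
By the continuity of $V$,
\begin{equation}\label{eq:divide}
 V(x)=-\lim_{\rho\to0}\frac{\int_{B_\rho(x)}H\overline u\,dy}{\int_{B_\rho(x)}|u|^2\,dy},\qquad x\in\inte K\setminus\supp\mu.
\end{equation}
This proves (a).
The set $\{\mu>0\}\cup(\R^3\setminus\supp\mu)$ is dense, so (b) and (c) follow from Step 1 and continuity.

\emph{Step 3: real noise and real $V$.}
With a bar denoting conjugation of the kernel, we have
\[
 R_V-\overline{R_V}=(I+\overline RV)^{-1}(R-\overline R)(I+VR)^{-1}.
\]
This operator is Hilbert--Schmidt, because $\Im G$ is a multiple of $\sin(k|x|)/|x|$.
Since $\dot W$ is real, it follows that $\Im u\in L^2(\inte K)$ and $\Im H=-V\Im u$ almost surely.
Formula \eqref{eq:divide}, with $\Im H$ and $\Im u$ in place of $H$ and $u$, then recovers $V$ on $\inte K$, provided that $\Im u$ vanishes on no nonempty open subset of $\inte K$.

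Suppose that $\Im u$ does vanish on such a set, so that $\Im H$ vanishes there too.
We have
\[
 \Im u=G*\Im H+(\Im G)*\overline H,
\]
and the last term solves the classical Helmholtz equation.
Lemma~\ref{lem:ucp} gives $\Im H=0$ and $\Im u=0$.
Hence $(\Im G)*H=0$, which means that $\widehat H=0$ on the sphere $|\xi|=k$.

This event has probability zero.
Indeed, fix $\xi$ on the sphere and let $v=(I+RV)^{-1}e^{-ix\cdot\xi}$.
The kernel of $R$ is symmetric, so $\widehat H(\xi)=\sum_j\zeta_j\int\sqrt\mu\,ve_j\,dx$.
The function $v$ extends to $\R^3$ as $e^{-ix\cdot\xi}-G*(Vv)$.
If it vanished on $\{\mu>0\}$, Lemma~\ref{lem:ucp} would give $Vv=0$ and $v=0$, which is absurd.
So $\widehat H(\xi)$ is a Gaussian variable of positive variance, and (d) follows.
\end{proof}

\subsection{Sharpness of the thresholds}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The singular cases follow from Theorem~\ref{thm:exact}(b) and (c).
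For the others, put
\begin{equation}\label{eq:E}
 \cE=\mu^{-1/2}(V-V')R_{V'}\sqrt\mu.
\end{equation}
The factor $\mu^{-1/2}(V-V')$, extended by zero, is bounded and Lipschitz.
Since $(I+VR)(I+V'R)^{-1}=I+(V-V')R_{V'}$, we have
\begin{equation}\label{eq:factor}
 (I+V'R)^{-1}\sqrt\mu=(I+VR)^{-1}\sqrt\mu\,(I+\cE).
\end{equation}
The identities $R_V-R_{V'}=R_V(V'-V)R_{V'}=R_{V'}(V'-V)R_V$ show that $I+\cE$ is invertible, with inverse $I+\mu^{-1/2}(V'-V)R_V\sqrt\mu$.

Circular noise is $2^{-1/2}$ times the standard white noise on $L^2(K;\C)$, viewed as a real Hilbert space.
By \eqref{eq:factor} and Lemma~\ref{lem:gauss}(i), it suffices to prove that $\cE+\cE^*+\cE\cE^*$ is Hilbert--Schmidt.
If $\sigma>3/4$, then $\cE=\cO_{2\sigma}$ is itself Hilbert--Schmidt.

Suppose that $\sigma>3/8$ and $\Re V=\Re V'$.
Then $\mu^{-1/2}(V-V')=if$, with $f$ real and Lipschitz.
We can take $\beta>3/2$ in Lemma~\ref{lem:kernel}.
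The kernel of $\cE\cE^*$ is $\cO_\beta$, and that of $\cE+\cE^*$ is
\[
 i\bigl(f(x)\sqrt{\mu(y)}-f(y)\sqrt{\mu(x)}\bigr)g_1+\cO_\beta.
\]
The function $\sqrt\mu$ is Lipschitz near $\supp f$, so the first term is $\cO_{2\sigma+1}$.
Since $2\sigma+1>3/2$, all these kernels are square integrable.
\end{proof}

\begin{remark}\label{rem:local}
Theorem~\ref{thm:exact}(a) fails for the classical Helmholtz equation, even for $V=0$.
Take circular noise, and let $\mu'=(1+f)\mu$, where $f>-1$ is continuous and compactly supported in $\{\mu>0\}$.
Let $\cT:L^2(K)\to L^2(O)$ be the classical volume potential composed with $\sqrt\mu$, and let $\Pi$ be the orthogonal projection onto the closure of the range of $\cT^*$.
On $\{\mu>0\}$, the elements of this space are $\sqrt\mu$ times solutions of the Helmholtz equation.
By interior elliptic estimates, $f\Pi$ is Hilbert--Schmidt.
The covariances of $u|_O$ are $\cT\cT^*$ and $\cT(I+\Pi f\Pi)\cT^*$.
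Lemma~\ref{lem:gauss}(i), with $I+\cE=(I+\Pi f\Pi)^{1/2}$, shows that the two laws are equivalent.
\end{remark}

\subsection{Recovery from noisy data}

From now on $(\mu,V)\in\cA$, the level $\eps$ is small, and
\[
 N=\log(1/\eps),\qquad h_0=N^{-3/(2s+3)},\qquad J=\int_1^N\lambda^{2-4\sigma}\,d\lambda.
\]
The right side of \eqref{eq:rate-V} is comparable to $J^{-s/(2s+3)}$ in all three cases.

We first count the degrees of freedom in the data.
Analytic smoothing is a standard source of such bounds; see \cite{KRS}.

\begin{lemma}\label{lem:trace}
The singular values of $A$ satisfy $s_j\le Ce^{-cj^{1/3}}$.
Consequently,
\begin{equation}\label{eq:trace}
 \sum_j\frac{s_j^2}{s_j^2+\eps^2}\le CN^3,
\end{equation}
and the same bound holds for the composition of $A$ with any operator of norm at most $C$.
\end{lemma}

\begin{proof}
For $\norm f_X\le1$, the function $G*f$ is holomorphic and uniformly bounded in a fixed complex neighborhood of $\overline O$.
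Cover $O$ by finitely many small disjoint cubes, and replace $G*f$ on each by its Taylor polynomial of degree $n$.
This approximates $A$ within $C2^{-n}$ by an operator of rank at most $Cn^3$, which proves the first claim.
In \eqref{eq:trace}, the first $(C_1N)^3$ terms are each at most one, and the remaining terms have a bounded sum if $C_1$ is large.
Composition with a bounded operator multiplies the bound for $s_j$ by at most its norm.
\end{proof}

Let $Y=AH+\eps(\eta+\eta')$, where $\eta'$ is any random error with $\norm{\eta'}_{L^2(O)}\le1$.
Define
\[
 H_\eps=(A^*A+\eps^2)^{-1}A^*Y,\qquad u_\eps=G*H_\eps.
\]
Fix $x_0\in Q$, and write $\psi_h(x)=\psi((x-x_0)/h)$.
All the estimates below are uniform in $x_0$.

\begin{lemma}\label{lem:noise}
There is $c_*>0$ such that the following holds with $\Lambda=c_*N$.
Let $\cK_\ell$, $\ell\in\{0,1\}$, be a filter whose scales are at most $\Lambda$.
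Let $h_0\le h\le1$ with $B_h(x_0)\subset Q'$, and let $\psi,\psi'$ lie in a bounded subset of $C_c^\infty(B_1;\R)$.
Then, for $f,f'\in\{H,u\}$,
\begin{equation}\label{eq:noise}
 \E\bigl|\cQ_{\cK_\ell}(\psi_hf_\eps,\psi'_hf'_\eps)-\E\,\cQ_{\cK_\ell}(\psi_hf,\psi'_hf')\bigr|^2\le Ch^3/I_\ell.
\end{equation}
\end{lemma}

\begin{proof}
The error $e=H_\eps-H$ equals
\[
 -\eps^2(A^*A+\eps^2)^{-1}H+\eps(A^*A+\eps^2)^{-1}A^*(\eta+\eta').
\]
Put $M=\norm H_X+\norm e_X+\eps^{-1}\norm{Ae}_{L^2(O)}$.
The first term of $e$ contributes at most $2\norm H_X$ to $M$.
The operators $\eps(A^*A+\eps^2)^{-1}A^*$ and $A(A^*A+\eps^2)^{-1}A^*$ have norm at most one, and their squared Hilbert--Schmidt norms are bounded by the sum in \eqref{eq:trace}.
Gaussian moment bounds therefore give $\E M^4\le CN^6$.

By Proposition~\ref{prop:obs}, $|\widehat e(\xi)|\le Ce^{C|\xi|}\eps^\alpha M$.
We choose $c_*$ so small that
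\begin{equation}\label{eq:low}
 |\widehat e(\xi)|\le C\eps^{\alpha/2}M\qquad\text{for }|\xi|\le2\Lambda.
\end{equation}
For $|\xi|\le\Lambda$, write
\[
 \widehat{\psi_he}(\xi)=(2\pi)^{-3}\int\widehat{\psi_h}(\xi-\xi')\,\widehat e(\xi')\,d\xi'.
\]
The region $|\xi'|\le2\Lambda$ contributes at most $C\eps^{\alpha/2}M$, since $\norm{\widehat{\psi_h}}_{L^1}\le C$.
In the other region, $|\widehat{\psi_h}(\xi-\xi')|\le C_jh^3(h|\xi'|)^{-j}$ for every $j$.
By the Cauchy--Schwarz inequality, this region contributes at most $C_j\Lambda^{7/2}(h\Lambda)^{-j}M$ for $j\ge4$.
Since $h\Lambda\ge c_*N^{2s/(2s+3)}$, we obtain, for every $j$,
\[
 |\widehat{\psi_he}(\xi)|\le C_jN^{-j}M,\qquad|\xi|\le\Lambda.
\]

The same bound holds for $\psi_h(u_\eps-u)$.
Indeed, this distribution equals $\psi_h((\chi G)*e)$ for a fixed cutoff $\chi$ equal to one near $K-K$.
As $\chi G\in L^1$, the distribution $(\chi G)*e$ also satisfies \eqref{eq:low} and has $H^{-2}$ norm at most $CM$.

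Finally, $|\widehat{\psi_hf}(\xi)|\le CN^2M$ for $|\xi|\le\Lambda$, and $\widehat\cK_\ell$ is supported in $|\xi|\le\Lambda$ with $L^1$ norm at most $CN^2$.
So replacing $f_\eps,f'_\eps$ by $f,f'$ changes the quadratic functional by at most $C_jN^{-j}M^2$, for every $j$.
This is negligible in \eqref{eq:noise}, because $h^3/I_\ell\ge cN^{-6}$.
After the replacement, \eqref{eq:noise} follows from \eqref{eq:var} and \eqref{eq:filter1}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:rates}]
Let $\mathcal P$ be the space of real polynomials of degree less than $s$, with the norm $|p|=\sup_{B_1}|p(y)|$.
Choose $\psi,\phi\in C_c^\infty(B_1;\R)$ such that $\int\psi p=p(0)$ for all $p\in\mathcal P$, and $\phi=1$ on $\supp\psi$.

\emph{Step 1: the medium.}
For $\sigma>3/4$ the estimator $V_\eps=0$ suffices, so let $\sigma\le3/4$.
Put $h=J^{-1/(2s+3)}$.
Then $h\ge h_0$, and $h\to0$ as $\eps\to0$.
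Let $\cK_1$ be the filter whose scales are the numbers $2^{-j}\Lambda$ in $[\Lambda^{(s+3)/(2s+3)},\Lambda]$.
With this choice,
\[
 I_1\asymp J,\qquad h\lambda_*\to\infty.
\]
Let $w^\circ\in\mathcal P$ be such that $w^\circ_h$ is the Taylor polynomial of $V$ at $x_0$.
Then $|V-w_h^\circ|\le Ch^s$ on $B_h(x_0)$, and $|w^\circ|\le C_0$ with $C_0$ depending only on $s$ and $E$.

For $p,w\in\mathcal P$ with $|p|\le1$ and $|w|\le C_0$, define
\[
 S(p,w)=h^{-3}\Re\,\cQ_{\cK_1}\bigl((p\phi)_h(H_\eps+w_hu_\eps),\ \phi_h(H_\eps+w_hu_\eps)\bigr).
\]
This quantity is computable from $Y$.
Let $\overline S(p,w)$ be the expectation of the same expression with $H,u$ in place of $H_\eps,u_\eps$.
The difference $S-\overline S$ is a polynomial in the finitely many coefficients of $p$ and $w$, and Lemma~\ref{lem:noise} applies to each of its coefficients.
Hence
\begin{equation}\label{eq:Xi}
 \Xi=\sup_{p,w}|S(p,w)-\overline S(p,w)|\qquad\text{satisfies}\qquad \E\,\Xi^2\le\frac C{h^3J}=Ch^{2s}.
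\end{equation}

To compute $\overline S$, put $v=w-w^\circ$.
On $B_h(x_0)$, the function $d=w_h-V$ is real and bounded, and it equals $v_h+O(h^s)$.
By \eqref{eq:first} and \eqref{eq:m}, for $x,y\in B_h(x_0)$,
\[
 m_w(x,y)=\bigl(v_h(x)\mu(y)+\mu(x)v_h(y)\bigr)g_1+O\bigl(h^s+|v|\,|x-y|^{\beta-2\sigma}\bigr)g_1,
\]
where we write $m_w$ for the kernel associated with $w_h$.
Let $\gamma=\min\{s,1,\beta-2\sigma\}$.
The functions $\phi_h\mu$ and $(\phi v)_h$ have $\gamma$-H\"older seminorms on $\R^3$ at most $Ch^{-\gamma}$ and $C|v|h^{-\gamma}$, respectively.
Thus, for $x\in B_h(x_0)$ and all $y\in\R^3$,
\[
 (p\phi)_h(x)\phi_h(y)m_w(x,y)=2(pv\phi^2)_h(x)\mu(x)g_1+O\bigl(h^s+|v|h^{-\gamma}|x-y|^\gamma\bigr)g_1.
\]
Since $\cK_1(0)=0$, formulas \eqref{eq:mean}, \eqref{eq:filter1} and \eqref{eq:filter2} give
\[
 \overline S(p,w)=2\int_{B_1}p(y)v(y)\phi(y)^2\mu(x_0+hy)\,dy+O\bigl(h^s+(h\lambda_*)^{-\gamma}|v|\bigr).
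\]
If $v\ne0$ and $p=v/|v|$, the integral is at least $c|v|$, because $\mu\ge1/E$ on $Q'$ and all norms on $\mathcal P$ are equivalent.
As $h\lambda_*\to\infty$, we conclude that, for small $\eps$,
\begin{equation}\label{eq:coercive}
 c|w-w^\circ|-Ch^s\le\sup_{|p|\le1}|\overline S(p,w)|\le C|w-w^\circ|+Ch^s.
\end{equation}

Fix an ordered finite $h^s$-net of $\{|w|\le C_0\}$.
Let $w^*$ be the first minimizer of $\sup_{|p|\le1}|S(p,w)|$ in this net, and set $V_\eps(x_0)=w^*(0)$.
Comparing $w^*$ with a point of the net within $h^s$ of $w^\circ$, and using \eqref{eq:coercive} for both, we get $|w^*-w^\circ|\le C(h^s+\Xi)$.
By \eqref{eq:Xi},
\begin{equation}\label{eq:wstar}
 \E\sup_{B_h(x_0)}|w^*_h-V|^2\le Ch^{2s}.
\end{equation}
In particular, $\E|V_\eps(x_0)-V(x_0)|^2\le CJ^{-2s/(2s+3)}$.
Integration over $x_0\in Q$ gives the upper bound in \eqref{eq:rate-V}.

\emph{Step 2: the strength.}
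Let $\cK_0$ be the filter with the single scale $\Lambda$, so that $I_0=\Lambda^3$.
For $\sigma<3/4$, keep $h$ and $w^*$ from Step 1.
For $\sigma\ge3/4$, take $h=h_0$ and $w^*=0$.
Define
\[
 S_0(w)=h_0^{-3}\Re\,\cQ_{\cK_0}\bigl(\psi_{h_0}(H_\eps+w_hu_\eps),\ \phi_{h_0}(H_\eps+w_hu_\eps)\bigr),\qquad
 \mu_\eps(x_0)=S_0(w^*).
\]
Define $\overline S_0(w)$ as in Step 1.
Since $h_0\le h$, Lemma~\ref{lem:noise} applies with the radius $h_0$ and gives
\[
 \E\sup_{|w|\le C_0}|S_0(w)-\overline S_0(w)|^2\le C(h_0N)^{-3}=Ch_0^{2s}.
\]
On $B_{h_0}(x_0)\times B_{h_0}(x_0)$ we have $|m_w|\le Cg_1\sup_{B_h(x_0)}|w_h-V|$.
By \eqref{eq:mean}, \eqref{eq:filter2} and the choice of $\psi$,
\[
 |\overline S_0(w)-\mu(x_0)|\le Ch_0^s+CN^{-2\sigma}\sup_{B_h(x_0)}|w_h-V|.
\]
We apply this with $w=w^*$.
For $\sigma\ge3/4$, the last term is at most $CN^{-3/2}\le Ch_0^s$.
For $\sigma<3/4$, its root mean square is, by \eqref{eq:wstar}, at most
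\[
 CN^{-2\sigma}h^s\asymp N^{-(3s+6\sigma)/(2s+3)}\le h_0^s.
\]
Hence $\E|\mu_\eps(x_0)-\mu(x_0)|^2\le Ch_0^{2s}$, which gives the upper bound in \eqref{eq:rate-mu}.
\end{proof}

It remains to show that no estimator does better.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:rates}]
We use Assouad's method \cite[Section~2.7]{Tsy}.
Put $\mathcal J=N^3$ for the strength and $\mathcal J=J$ for the medium.
Let $h=c_1\mathcal J^{-1/(2s+3)}$, where $c_1$ is so small that $Q$ contains $n\asymp h^{-3}$ disjoint balls $B_h(x_j)$.
Fix a nonzero $b\in C_c^\infty(B_1)$ with $0\le b\le1$, and put
\[
 b_j(x)=a\,b((x-x_j)/h),\qquad a=c_0h^s,\qquad f_\omega=\sum_{j=1}^n\omega_jb_j\quad(\omega\in\{0,1\}^n).
\]
For the strength we use the pairs $(\mu_\omega,V_\omega)=(\mu_0+f_\omega,0)$.
For the medium we use $(\mu_\omega,V_\omega)=(\mu_0,f_\omega)$.
If $c_0$ is small, all these pairs belong to $\cA$.

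Let $\mathbb P_\omega$ be the law of $Y$, and let $\omega^j$ be obtained from $\omega$ by changing the $j$th entry.
We claim that the Kullback--Leibler divergences satisfy
\begin{equation}\label{eq:KLsum}
 \sum_{j=1}^n\mathrm{KL}(\mathbb P_{\omega^j}\,|\,\mathbb P_\omega)\le Ca^2\mathcal J\qquad\text{for every }\omega.
\end{equation}
We have $Y=\cT_\omega\dot W+\eps\eta$, with $\cT_\omega=A(I+V_\omega R)^{-1}\sqrt{\mu_\omega}$.
Regard all spaces as real Hilbert spaces.
For real noise, restrict $\cT_\omega$ to real functions.
Then Lemma~\ref{lem:gauss}(ii) applies, with $\eps$ replaced by $\eps/\sqrt2$ in the real case.
The operator $\Pi$ of that lemma depends on $\omega$ but not on $j$.
By Lemma~\ref{lem:trace},
\[
 0\le\Pi\le I,\qquad\tr\Pi\le CN^3.
\]
Put $\widetilde\Pi=\sum_jb_j\Pi b_j$.
The $b_j$ have disjoint supports, so $0\le\widetilde\Pi\le a^2I$ and $\tr\widetilde\Pi\le Ca^2N^3$.

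For the strength, $\cT_{\omega^j}=\cT_\omega(I+\cE_j)$, where $\cE_j$ is multiplication by $\sqrt{\mu_{\omega^j}/\mu_\omega}-1$ on $B_h(x_j)$ and by zero elsewhere.
This function is bounded in modulus by $b_j$.
Hence $\sum_j\norm{\Pi^{1/2}\cE_j}_\HS^2\le\tr\widetilde\Pi\le Ca^2N^3$, which gives \eqref{eq:KLsum}.

For the medium, the noise is circular.
Formulas \eqref{eq:E} and \eqref{eq:factor} give $\cT_{\omega^j}=\cT_\omega(I+\cE_j)$ with
\[
 \cE_j=\pm b_jR(I+V_{\omega^j}R)^{-1}\sqrt{\mu_0}.
\]
These operators have norm at most $1/4$ if $c_0$ is small, and
\[
 \sum_j\norm{\Pi^{1/2}\cE_j}_\HS^2\le C\sum_j\norm{\Pi^{1/2}b_jR}_\HS^2=C\norm{\widetilde\Pi^{1/2}R}_\HS^2.
\]
Split $R=R'+R''$, where the kernel of $R'$ is that of $R$ restricted to $|x-y|<1/N$.
Since $R=\cO_{2\sigma}$, we have $\norm{R'}\le CN^{-2\sigma}$ and $\norm{R''}_\HS^2\le CJ$.
Therefore
\[
 \norm{\widetilde\Pi^{1/2}R}_\HS^2\le2\norm{R'}^2\tr\widetilde\Pi+2\norm{\widetilde\Pi}\,\norm{R''}_\HS^2
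 \le Ca^2(N^{3-4\sigma}+J)\le Ca^2J.
\]
This proves \eqref{eq:KLsum} in the second case.

By \eqref{eq:KLsum}, the average of the divergences over $j$ and $\omega$ is at most $Cc_0^2h^{2s+3}\mathcal J$.
This is at most $1/2$ if $c_0$ is small.
By the inequalities of Pinsker and Jensen, the average total variation distance between $\mathbb P_\omega$ and $\mathbb P_{\omega^j}$ is then at most $1/2$.

Given any estimator $f^*$ of $f_\omega$, let $\omega_j^*\in\{0,1\}$ minimize $\norm{f^*-\omega_j^*b_j}_{L^2(B_h(x_j))}$.
The triangle inequality gives
\[
 \norm{f^*-f_\omega}_{L^2(Q)}^2\ge\tfrac14\norm{b_1}_{L^2}^2\,\#\{j:\omega_j^*\ne\omega_j\}.
\]
The sum $\mathbb P_\omega(\omega_j^*\ne\omega_j)+\mathbb P_{\omega^j}(\omega_j^*=\omega_j)$ is at least one minus the total variation distance.
Averaging over $\omega$, we find that the maximal mean square error is at least
\[
 \tfrac1{16}\,n\norm{b_1}_{L^2}^2\asymp a^2\asymp\mathcal J^{-2s/(2s+3)}.
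\]
These are the lower bounds in \eqref{eq:rate-mu} and \eqref{eq:rate-V}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For the stochastic fractional Helmholtz equation, one realization at one frequency determines the source strength in an unknown medium, and it determines the medium outside the source.
With real noise it determines a lossless medium everywhere.
With circular noise, refraction inside the source is identifiable exactly for $\sigma\le3/4$, and absorption exactly for $\sigma\le3/8$.
The range $\sigma>3/4$, in which refraction is hidden, is the range in which the field has a continuous realization \cite[Proposition~2.5]{QXZ}.

Under measurement noise, explicit local estimators attain the minimax rates for the strength and, with circular noise, for a lossless medium.
The exponent of $\log(1/\eps)$ in \eqref{eq:rate-mu} stays below $3/2$ however smooth the source is, because the data contain only about $(\log(1/\eps))^3$ usable random coefficients.
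We have not determined the optimal rate for the absorption, nor the optimal rate for the medium under real noise.

\appendix

\section{Useful lemmas}

The first lemma is a small variant of \cite[Lemma~A.1]{QXZ}, with the same proof.
It relies on \cite[Theorem~1.2]{GSU}: if $0<\sigma<1$, $z\in H^{-r}(\R^3)$ for some $r$, and both $z$ and $(-\Delta)^\sigma z$ vanish on a nonempty open set, then $z=0$.

\begin{lemma}\label{lem:ucp}
Let $v=G*f+v_0$, where $f$ is a compactly supported distribution and $(\Delta+k^2)v_0=0$ in $\R^3$.
If $v$ and $f$ both vanish on a nonempty open set, then $f=0$ and $v=0$.
\end{lemma}

\begin{proof}
The distribution $z=(-\Delta-k^2)v$ satisfies
\[
 \widehat z(\xi)=\frac{|\xi|^2-k^2}{|\xi|^{2\sigma}-k^{2\sigma}}\,\widehat f(\xi).
\]
The multiplier is continuous, positive and polynomially bounded.
Thus $z\in H^{-r}$ for some $r$, and $P_0z=(-\Delta-k^2)f$.
Both $z$ and $(-\Delta)^\sigma z$ vanish on the open set, so $z=0$ and hence $f=0$.
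Then $v=v_0$ is real analytic and vanishes on an open set, so $v=0$.
\end{proof}

\begin{lemma}\label{lem:analytic}
Let $\Gamma\subset\R^d$ be compact and connected, and let $\mathcal U\subset\C^d$ be an open neighborhood of $\Gamma$.
Let $B\subset\mathcal U$ be an open ball of $\R^d$ that meets $\Gamma$.
There are $C,\alpha>0$ and a complex neighborhood $\mathcal U'$ of $\Gamma$ such that
\[
 \sup_{\mathcal U'}|f|\le C\norm f_{L^2(B)}^\alpha
\]
for every holomorphic function $f$ on $\mathcal U$ with $|f|\le1$.
\end{lemma}

\begin{proof}
Cauchy's estimate bounds $\nabla f$ locally.
Hence $|f|\le C\norm f_{L^2(B)}^{2/(d+2)}$ on a small real cube centered at a point of $B\cap\Gamma$.
Apply the two-constants theorem in each variable in turn, on a disc slit along a real segment.
This gives a bound of the same form, with a smaller exponent, on a complex polydisc.
Hadamard's three-circle theorem, applied on complex lines, carries the bound from a ball to a larger concentric ball.
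A finite chain of such balls covers $\Gamma$.
\end{proof}

The last lemma is a form of the Feldman--H\'ajek theorem; see \cite[Chapter~2]{Bog}.

\begin{lemma}\label{lem:gauss}
Let $\dot W$ and $\eta$ be independent standard white noises on separable real Hilbert spaces $\mathcal H$ and $\mathcal H'$.
Let $\cT:\mathcal H\to\mathcal H'$ be Hilbert--Schmidt, let $\cE$ be bounded on $\mathcal H$, and put $\cF=\cE+\cE^*+\cE\cE^*$.
\begin{enumerate}
\item[(i)] If $I+\cE$ is invertible and $\cF$ is Hilbert--Schmidt, then $\cT(I+\cE)\dot W$ and $\cT\dot W$ have equivalent laws.
\item[(ii)] Let $\eps>0$, $\norm\cE\le1/4$ and $\Pi=\cT^*(\cT\cT^*+\eps^2)^{-1}\cT$.
The laws $\mathbb P'$ of $\cT(I+\cE)\dot W+\eps\eta$ and $\mathbb P$ of $\cT\dot W+\eps\eta$ satisfy
\[
 \mathrm{KL}(\mathbb P'\,|\,\mathbb P)\le C\norm{\Pi^{1/2}\cE}_\HS^2,
\]
with an absolute constant $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
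(i) The operator $I+\cF=(I+\cE)(I+\cE)^*$ has an orthonormal basis of eigenvectors $f_j$, with eigenvalues $1+\nu_j>0$ and $\sum\nu_j^2<\infty$.
The two laws are those of $\sum\sqrt{1+\nu_j}\,\zeta_j\cT f_j$ and $\sum\zeta_j\cT f_j$, where the $\zeta_j$ are independent standard normal variables.
By Kakutani's theorem the two coefficient sequences have equivalent laws, and so do their images.

(ii) Put $\Sigma=\cT\cT^*+\eps^2$ and $L=\Sigma^{-1/2}\cT$, so that $L^*L=\Pi\le I$.
After applying $\Sigma^{-1/2}$, the two covariances become $I+L\cF L^*$ and $I$.
The eigenvalues $\nu_j$ of $L\cF L^*$ satisfy $|\nu_j|\le9/16$.
Hence
\[
 \mathrm{KL}(\mathbb P'\,|\,\mathbb P)=\tfrac12\sum_j\bigl(\nu_j-\log(1+\nu_j)\bigr)\le C\norm{L\cF L^*}_\HS^2.
\]
Finally, $\norm{L\cF L^*}_\HS\le3\norm{L\cE}_\HS=3\norm{\Pi^{1/2}\cE}_\HS$.
\end{proof}

\end{document}
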